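\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\fbox{{\sc Step #1:}}\ }
\newcommand{\case}[1]{\medskip\noindent\underline{{\sc Case #1.}}\ }

\title[Regularized fractional KdV equation]{Finite time blow-up for the regularized fractional Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
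We study the fractional Benjamin-Bona-Mahony equation
\[
\partial_t u+\partial_x u+u\partial_x u+D_x^{\alpha}\partial_t u=0,\qquad 0<\alpha<1,
\]
the regularized form of the fractional Korteweg-de Vries equation. Klein and Saut asked whether its smooth solutions can blow up, and their simulations suggested that they do not when $\alpha>1/3$.

We prove that smooth periodic solutions blow up in finite time, under an explicit condition on the data, for every $0<\alpha<1$. This range is sharp. On the line, for $\alpha$ close to $0$ or to $1$, we construct self-similar blow-up from a set of smooth compactly supported data which is dense in the energy space. For $\alpha$ close to $0$ the solution stays bounded and its slope becomes infinite. For $\alpha$ close to $1$ the amplitude becomes infinite too.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the formation of singularities in the initial value problem (IVP)
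\begin{equation}\label{ivp}
\left\{
\begin{array}{ll}
\partial_t u+\partial_x u+u\partial_x u+D_x^{\alpha}\partial_t u=0, & x\in\K,\ 0<\alpha<1,\\
u(x,0)=u_0(x). &
\end{array}
\right.
\end{equation}
Here $u$ is real, $\K$ is $\R$ or $\T=\R/2\pi\mathbb Z$, and $D_x^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. This is the fractional Benjamin-Bona-Mahony (fBBM) equation. It is one of the two model equations used in \cite{LPS,KS} to study how a weak dispersion competes with the Burgers nonlinearity. The other one is the fractional Korteweg-de Vries (fKdV) equation, which is the case $b=0$ of
\begin{equation}\label{mixed}
\partial_t u-D_x^\alpha\partial_x u+u\partial_x u+bD_x^\alpha\partial_t u=0 .
\end{equation}
For every $b>0$, the change of variable $x\mapsto x+t/b$ followed by a rescaling turns \eqref{mixed} into \eqref{ivp}.

In the fKdV equation, high frequencies escape to the left with unbounded speed. This is the source of the propagation of regularity, found by Isaza, Linares and Ponce \cite{ILP} for the KdV equation and established for all $0<\alpha<1$ by Mendez \cite{M}. Dispersion also prevents singularities in part of this range: Molinet, Pilod and Vento \cite{MPV} proved that smooth solutions of the fKdV equation are global, on $\R$ and on $\T$, when $\alpha>2/3$.

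Much less is known about \eqref{ivp}. Its local theory is due to Linares, Pilod and Saut.

\begin{thm}[\cite{LPS}]
Let $0<\alpha<1$. The IVP \eqref{ivp} is locally well-posed in $H^s(\R)$ for $s>\frac32-\alpha$.
\end{thm}

We only need the following facts, which come from the classical energy method. If $c\in\R$ and $u_0\in c+H^\infty(\K)$, there is a unique maximal solution $u\in C^1([0,T);c+H^\infty(\K))$. It conserves the energy $\int (u-c)(1+D_x^\alpha)(u-c)\dd x$. If $T<\infty$, then
\[
\int_0^T\|\partial_x u(t)\|_\infty\dd t=\infty ,
\]
and we say that $u$ \emph{blows up}.

For $\alpha\ge1$ the conservation of energy implies that smooth solutions are global; see \cite[Section 2.2]{KS}. In the same place, Klein and Saut ask whether blow-up occurs for $0<\alpha<1$, and what its nature is. Their simulations suggest global existence, with a decomposition into solitary waves and radiation, when $\alpha>1/3$. To our knowledge, blow-up has not been proved for any $\alpha\in(0,1)$.

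Our first result shows that it occurs in the whole range. We write $\mathcal H$ for the Hilbert transform, so that $\mathcal H\partial_x=D_x$.

\begin{thmx}\label{A}
Let $0<\alpha<1$ and $\K=\T$ or $\R$. Assume that $1+u_0\in H^\infty(\K)$ is odd and not identically zero, and let $F_0=\mathcal H(1+u_0)(0)$.

If $F_0\ge0$, the solution of \eqref{ivp} blows up at a finite positive time $T$. If $F_0\le 0$, it blows up at a finite negative time. If $\K=\T$ and $F_0>0$, then $T\le C_\alpha/F_0$.
\end{thmx}

For example, $u_0=-1-\epsilon\sin x$ leads to blow-up for every $\epsilon>0$. In particular, for $2/3<\alpha<1$ all smooth periodic solutions of \eqref{mixed} are global when $b=0$, while some of them blow up when $b>0$.

On the line, the data in Theorem \ref{A} tend to $-1$ at infinity. The symmetry that they satisfy is incompatible with decay to $0$, so solutions of finite energy need a different argument. It gives a full description of the singularity.

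\begin{thmx}\label{B}
There are $0<\alpha_0<\alpha_1<1$ such that for each $\alpha\in(0,\alpha_0)\cup(\alpha_1,1)$ there exist an exponent $\nu$ and a smooth odd function $V$, with $V'(0)<0$ and $\kappa:=1-\alpha-\nu>0$, for which the following holds.

There is a set of data $u_0\in C_c^\infty(\R)$, dense in $H^s(\R)$ for all $s<1/2$, whose solutions blow up at a finite time $T$ and satisfy
\[
1+u(x,t)=c_1\ell(t)^{\nu}\,\big(V+w(t)\big)\Big(\frac{x}{\ell(t)}\Big),\qquad \ell(t)=c_2(T-t)^{1/\kappa},
\]
where $c_1,c_2>0$ and $w(t)\to0$ in $C^1_{\rm loc}(\R)$ as $t\uparrow T$. Moreover:
\begin{itemize}
\item[(a)] $\|\partial_xu(t)\|_\infty\sim(T-t)^{-(1-\nu)/\kappa}$ as $t\uparrow T$.
\item[(b)] If $\alpha<\alpha_0$, then $\nu>0$ and $u$ is bounded on $\R\times[0,T)$. As $\alpha\to0$, $\nu\to1/3$.
\item[(c)] If $\alpha>\alpha_1$, then $\nu<0$ and $\|u(t)\|_\infty\sim(T-t)^{\nu/\kappa}$ as $t\uparrow T$. As $\alpha\to1$, $\nu/(1-\alpha)\to-1/2$.
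\item[(d)] The limit $u(x,T)$ exists for $x\ne0$, and for some $c_3>0$
\[
1+u(x,T)=-(c_3+o(1))\sgn(x)|x|^\nu\qquad\text{as }x\to0 .
\]
\end{itemize}
\end{thmx}

Thus the threshold $\alpha=1$ for global regularity is sharp on the line as well.

\begin{rem}
Theorem \ref{B} leaves open the case of decaying data for $\alpha_0\le\alpha\le\alpha_1$, and we do not compute $\alpha_0$ and $\alpha_1$. Section \ref{secB} gives blow-up from $C_c^\infty$ data for any $\alpha\in(0,1)$ which admits a profile in the sense of Definition \ref{defprofile}, so only the existence of the profile is missing. All our data take the value $-1$, and we make no claim about positive data, or about the case $b=0$ of \eqref{mixed}.
\end{rem}

The mechanism is the following. The phase and group velocities of short waves riding on a solution of \eqref{ivp} are proportional to $1+u$. Near a zero of $1+u$ with negative slope, waves of all frequencies are therefore driven towards the same point, and none escapes.

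Theorem \ref{A} comes from a Riccati inequality for the Hilbert transform at such a point. Arguments of this kind go back to \cite{CLM,CCF}, and weighted versions were used for perturbed Burgers equations in \cite{DDL,CCG}. The odd symmetry of the BBM equation was used in \cite{EHS} to study expansion shocks.

For Theorem \ref{B} we rewrite the equation of the profile as a radial problem in $\R^3$ with a positive kernel. For small $\alpha$ it preserves mixtures of Gaussians, and it becomes a perturbation of the smoothing transformation of Durrett and Liggett \cite{DL}. Fixed points in a cone were used to construct profiles for a different model in \cite{HQWW}. For $\alpha$ near $1$ the profile bifurcates from an explicit solution, in the spirit of \cite{EJ,K}. We then localize the profile by a topological argument in finitely many unstable directions, a strategy used for instance in \cite{CRS,OP}.

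Section 2 fixes the notation, and Section \ref{secineq} contains the weighted energy estimates. The profiles are constructed in Section \ref{secprof}. Theorems \ref{A} and \ref{B} are proved in Sections \ref{secA} and \ref{secB}. The proof of Theorem \ref{A} does not use Sections \ref{secineq} and \ref{secprof}.

\section{Notation}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle x\rangle=(1+x^2)^{1/2}$, and $A\lesssim B$ if $A\le CB$ for a constant $C$. We write $A\sim B$ if $A\lesssim B\lesssim A$. Throughout,
\[
\delta=1-\alpha,\qquad N_\varepsilon=\partial_x(\varepsilon+D_x^\alpha)^{-1}\quad(\varepsilon\ge0).
\]
In the unknown $v=1+u$, equation \eqref{ivp} is the case $\varepsilon=1$ of
\begin{equation}\label{eqv}
\partial_tv+\tfrac12N_\varepsilon(v^2)=0 .
\end{equation}
If $v$ solves \eqref{eqv}, so do $-v(-x,t)$ and $-v(x,-t)$. Also, for $a,h>0$,
\begin{equation}\label{scaling}
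a\,v(hx,ah^\delta t)\ \text{ solves \eqref{eqv} with $\varepsilon$ replaced by }h^\alpha\varepsilon .
\end{equation}
To an exponent $\nu$ we associate the numbers
\[
\kappa=\delta-\nu,\qquad \mu=\delta+\nu .
\]

\section{Inequalities \& commutators}\label{secineq}

For $0<d<1$ let $\mathfrak N_d$ be the class of operators
\[
Nf(x)=\int_\R K(x-y)\big(f(y)-f(x)\big)\dd y ,
\]
where $K$ is real and odd, and $|K^{(j)}(x)|\le C_j|x|^{-1-d-j}$ for all $j\ge0$. Such an operator is antisymmetric and maps $H^d$ to $L^2$. It also acts on smooth functions which are $O(|x|^m)$ at infinity, with $m<d$.

By a dyadic decomposition, a multiplier whose symbol $n$ is odd and imaginary, with $|n^{(j)}(\xi)|\lesssim|\xi|^{d-j}$, belongs to $\mathfrak N_d$. Since $\varepsilon/(\varepsilon+|\xi|^\alpha)\le\varepsilon^\sigma|\xi|^{-\alpha\sigma}$ for $0<\sigma\le1$, we have
\begin{equation}\label{classes}
N_\varepsilon\in\mathfrak N_\delta,\qquad \varepsilon^{-\sigma}(N_\varepsilon-N_0)\in\mathfrak N_{\delta-\alpha\sigma}\quad\text{if }\alpha\sigma<\delta,
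\end{equation}
with constants independent of $\varepsilon$.

Fix $0<\theta<1/2$ and put $\omega_j=\langle x\rangle^{j-\frac12-\theta}$. For $k\ge1$ let
\[
X^k=\{f:\ \omega_j\partial_x^jf\in L^2(\R),\ 0\le j\le k\},\qquad X^\infty=\bigcap_kX^k .
\]
These spaces contain the constants, and $C_c^\infty$ is dense in each of them. Let $\mathfrak m(f)=\int\zeta f$, where $\zeta\in C_c^\infty(-1,1)$ and $\int\zeta=1$. By Hardy's inequalities, the topology of $X^k$ is given by the inner product
\[
\langle f,g\rangle_k=\mathfrak m(f)\mathfrak m(g)+\int_\R\omega_k^2\,\partial_x^kf\,\partial_x^kg\dd x ,
\]
and $\|\cdot\|_{X^k}$ always denotes the associated norm. By Sobolev's embedding on dyadic intervals,
\begin{equation}\label{embed}
|f(x)|\lesssim\langle x\rangle^\theta\|f\|_{X^1},\qquad |f'(x)|\lesssim\langle x\rangle^{\theta-1}\|f\|_{X^2}.
\end{equation}For $d>2\theta$ we set $|f|_*=\sup_x\langle x\rangle^{-d/2}|f(x)|$. This norm is compact on $X^1$: if $f_n\rightharpoonup0$ in $X^1$, then $|f_n|_*\to0$.

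\begin{lem}\label{energy}
Let $2\theta<d<1$, $N\in\mathfrak N_d$, $k\ge1$ and $f,w\in X^\infty$.
\begin{itemize}
\item[(a)] $\|N(fw)\|_{X^k}\lesssim\|f\|_{X^{k+1}}\|w\|_{X^{k+1}}$, and $|N(fw)(x)|\lesssim\langle x\rangle^{2\theta-d}\|f\|_{X^2}\|w\|_{X^2}$.
\item[(b)] $|\langle N(fw),w\rangle_1|\lesssim\|f\|_{X^2}\|w\|_{X^1}^2$, and $|\langle N(w^2),w\rangle_2|\lesssim\|w\|_{X^2}^3$.
\item[(c)] For every $\eta>0$,
\[
|\langle N(fw),w\rangle_k|\le\eta\|w\|_{X^k}^2+C_\eta|w|_*^2 ,
\]
where $C_\eta$ depends on $f$ only through finitely many of its norms.
\end{itemize}
The constants depend on $N$ only through the numbers $C_j$.
\end{lem}

\begin{proof}
Let $R$ run over $1,2,4,\dots$. Put $I_1=[-2,2]$, and $I_R=\{\frac12\le|x|\le2\}$ for $R>1$. Choose $\chi_R\in C_c^\infty$ equal to $1$ near $I_R$. For $R>1$ we take a single function, supported away from $0$. Set $f^R(x)=R^{-\theta}\chi_R(x)f(Rx)$. Then
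\[
\|f\|_{X^k}^2\sim\sum_R\|f^R\|_{H^k(\R)}^2\sim\sum_R\|f^R\|_{H^k(I_R)}^2 .
\]
The operators $N^R$ with kernels $K^R(x)=R^{1+d}K(Rx)$ belong to $\mathfrak N_d$, with the same constants as $N$. For $x\in I_R$,
\begin{equation}\label{local}
R^{-\theta}N(fw)(Rx)=R^{\theta-d}\big(N^R(f^Rw^R)(x)+e_R(x)\big),
\end{equation}
where
\[
e_R(x)=R^{-2\theta}\int K^R(x-y)\big(1-\chi_R^2(y)\big)(fw)(Ry)\dd y .
\]
In this integral $|x-y|\gtrsim\langle y\rangle$. As $\theta+d/2<d$, we get from \eqref{embed}
\begin{equation}\label{far}
\|e_R\|_{C^k(I_R)}\lesssim\|f\|_{X^1}\min\big(\|w\|_{X^1},\,R^{\frac d2-\theta}|w|_*\big).
\end{equation}
Since $\|N^R(f^Rw^R)\|_{H^k}\lesssim\|f^R\|_{H^{k+1}}\|w^R\|_{H^{k+1}}$, part (a) follows.

For (b) and (c), first use \eqref{local} with $R=1$ and move $N$ onto $\zeta$. This gives $|\mathfrak m(N(fw))|\lesssim\|f\|_{X^1}|w|_*$, which disposes of the first term of the inner product. With a dyadic partition of unity, the second term equals
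\[
\sum_RR^{\theta-d}\int\phi_R\,\partial_x^k\big(N^R(f^Rw^R)+e_R\big)\,z\dd x,\qquad z=\partial_x^kw^R,
\]
where the $\phi_R$ are supported in $I_R$ and bounded in every $C^j$.

In the Leibniz formula for $\partial_x^k(f^Rw^R)$, only the term $f^Rz$ causes a loss of derivatives. Because $K^R$ is odd, its contribution has the commutator form
\begin{equation}\label{comm}
\int\phi_Rz\,N^R(f^Rz)=\frac12\iint K^R(x-y)\big(\phi_R(x)f^R(y)-f^R(x)\phi_R(y)\big)z(x)z(y)\dd x\dd y .
\end{equation}
This kernel is supported in a fixed bounded set and is $O(\|f\|_{X^2}|x-y|^{-d})$. By Schur's test, \eqref{comm} is $O(\|f\|_{X^2}\|z\|_2^2)$. The other terms which occur in (b) are controlled by
\[
\|N^R(w^R\partial_xf^R)\|_2\lesssim\|f^R\|_{H^2}\|w^R\|_{H^1},\qquad \|N^R((\partial_xw^R)^2)\|_2\lesssim\|w^R\|_{H^2}^2 ,
\]
and by \eqref{far}. Summing in $R$ proves (b).

For (c), split the kernel in \eqref{comm} smoothly at distance $r$ from the diagonal. The near part contributes $O(r^{1-d}\|z\|_2^2)$. The far part is smooth, so after integrating by parts it contributes at most $C_r\|w^R\|_2^2$. The other Leibniz terms are $O(\|w^R\|_{H^{k-1+d}}\|z\|_2)$, and $k-1+d<k$. Now interpolate, and use \eqref{far} and $\|w^R\|_2\lesssim R^{d/2-\theta}|w|_*$. The whole sum is at most
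\[
\sum_RR^{\theta-d}\big(\eta\|w^R\|_{H^k}^2+C_\eta R^{d-2\theta}|w|_*^2\big),
\]
with $\eta$ as small as we like. This proves (c), because $\sum R^{-\theta}<\infty$.
\end{proof}

The next lemma allows us to apply these estimates to solutions.

\begin{lem}\label{persist}
Assume $2\theta<\delta$.
\begin{itemize}
\item[(a)] If $\varepsilon>0$ and $v_0\in1+C_c^\infty(\R)$, the maximal solution of \eqref{eqv} in $1+H^\infty$ belongs to $C^1([0,T);X^\infty)$.
\item[(b)] Let $S\in C([0,t_1];X^\infty)$. For $z_0\in X^\infty$ the equation
\begin{equation}\label{lin}
\partial_tz+N_0(Sz)=0,\qquad z(0)=z_0,
\end{equation}
has a unique solution in $C^1([0,t_1];X^\infty)$, and $\|z(t)\|_{X^k}\lesssim\|z_0\|_{X^k}$ for all $k\ge 1$. In particular its flow extends to $X^1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $u=v-1$ and $Z=x\partial_x$. It suffices to show that $Z^ju\in L^\infty_{\rm loc}([0,T);H^\infty)$ for all $j$, since regularity in time then follows from the equation and Lemma \ref{energy}(a). The iterated commutators of $Z$ with $N_\varepsilon$ are multipliers of order at most $1$. Hence
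\[
\partial_tZ^ju+N_\varepsilon(vZ^ju)=F_j ,
\]
where $F_j$ is bounded in $H^\infty$ as soon as $u,\dots,Z^{j-1}u$ are. After applying $\varepsilon+D_x^\alpha$, the usual energy estimate bounds $Z^ju$ in $H^\infty$, and we conclude by induction. To justify the estimate, apply it to the difference quotients $s^{-1}(f(e^sx)-f(x))$ of $f=Z^{j-1}u$ and let $s\to0$.

(b) Let $z_0\in C_c^\infty$, and replace $S$ by $S_m=\chi_1(x/m)S$, so that $S_m\to S$ in $C([0,t_1];X^\infty)$. The operator $z\mapsto N_0(S_mz)$ has order less than $1$, and on each $H^k$ it is antisymmetric up to a bounded operator. So the modified equation has a solution $z_m$ in $H^\infty$. Since $S_mz_m$ has compact support, $z_m$ takes values in $X^\infty$. By Lemma \ref{energy}(c), $\|z_m(t)\|_{X^k}\lesssim\|z_0\|_{X^k}$ uniformly in $m$. By parts (a) and (c) of that lemma, $(z_m)$ is a Cauchy sequence in every $C([0,t_1];X^k)$. General data follow by density, and uniqueness follows from Lemma \ref{energy}(b).
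\end{proof}

\section{Profile functions}\label{secprof}

\begin{defn}\label{defprofile}
Let $-\delta<\nu<\delta/2$. A \emph{profile} with exponent $\nu$ is an odd function $V\in C^\infty(\R)$ such that
\begin{equation}\label{profile}
yV'-\nu V+\tfrac12N_0(V^2)=0,
\end{equation}
$V'(0)<0$, $|V^{(j)}(y)|\lesssim\langle y\rangle^{\nu-j}$ for all $j\ge0$, and $-V(y)\gtrsim y^\nu$ for $y\ge1$.
\end{defn}

The aim of this section is the following result.

\begin{prop}\label{exist}
For all small $\alpha>0$ there is a profile, with $\nu\to1/3$ as $\alpha\to0$. For all $\alpha<1$ close to $1$ there is a profile, with $\nu/\delta\to-1/2$ as $\alpha\to1$.
\end{prop}

\subsection{Reduction to an equation with a positive kernel}
Let $\mathcal I$ be the Riesz potential $(-\Delta)^{-\alpha/2}$ in $\R^3$, acting on radial functions. We identify these with even functions of $y\in\R$. Since $\Delta f=y^{-1}\partial_y^2(yf)$, we have for $y>0$
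\begin{equation}\label{riesz}
y\,\mathcal If(y)=D_y^{-\alpha}(yf)=c_\alpha\int_0^\infty\big(|y-x|^{-\delta}-(y+x)^{-\delta}\big)xf(x)\dd x ,
\end{equation}
with $c_\alpha=(2\Gamma(\alpha)\cos\frac{\pi\alpha}2)^{-1}$. We look for $V=-yG$, where
\begin{equation}\label{eqG}
G=\mathcal IP,\qquad P(y)=\frac12G(y)^2+\frac\mu2\int_0^1s^{1-\mu}G(sy)^2\dd s .
\end{equation}
In the variable $\tau=\log y$, the function $p(\tau)=y^\alpha G(y)$ then solves
\begin{equation}\label{eqp}
p=\tfrac12k_\delta*\big(p^2+\mu\,e_\kappa*p^2\big),
\end{equation}
where $e_\kappa(\tau)=e^{-\kappa\tau}\mathbf 1_{\tau>0}$ and
\begin{equation}\label{kernel}
k_\delta(\tau)=c_\alpha e^{-3\delta\tau/2}\Big(\big|2\sinh\tfrac\tau2\big|^{-\delta}-\big(2\cosh\tfrac\tau2\big)^{-\delta}\Big).
\end{equation}
The equations \eqref{eqG} and \eqref{eqp} are equivalent.

\begin{lem}\label{reduction}
Let $0<\mu<3\delta/2$. If $p\not\equiv0$ is a continuous solution of \eqref{eqp} which tends to $0$ at $\pm\infty$, then $V=-yG$ is a profile with exponent $\nu=\mu-\delta$.
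\end{lem}

\begin{proof}
Write \eqref{eqp} as $p=\mathcal K*p^2$. The function $k_\delta$ is positive and integrable. It is $O(e^{\alpha\tau})$ at $-\infty$ and $O(e^{-(1+2\delta)\tau})$ at $+\infty$. Since $0<\kappa<2\delta$, the kernel $\mathcal K$ is positive and integrable, with $\mathcal K\lesssim e^{\alpha\tau}$ for $\tau\le-1$ and $\mathcal K\sim e^{-\kappa\tau}$ for $\tau\ge1$. In particular $p>0$, and $p\gtrsim e^{-\kappa\tau}$ for $\tau\ge0$.

Let $m(\tau)=\min(e^{2\alpha\tau/3},e^{-2\kappa\tau/3})$. Then $\mathcal K*(m+\epsilon)\lesssim m+\epsilon$ uniformly in $\epsilon>0$. For each $\eta>0$ we have $p^2\le\eta p+C_\eta m$. Taking $\eta$ small, we find that $\sup p/(m+\epsilon)$ is bounded independently of $\epsilon$. Thus $p\lesssim m$. Inserting this in the equation gives $p\lesssim\min(e^{\alpha\tau},e^{-\kappa\tau})$, that is, $G\lesssim\langle y\rangle^{\nu-1}$.

On every ball centered at the origin, $P$ is as smooth as $G$. The interior H\"older estimates for the Riesz potential therefore give $G\in C^\infty(\R^3)$ by iteration. Also $G(0)>0$, because $P>0$.

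For the derivatives at infinity, consider the spaces $C_b^s\cap e^{-\kappa\tau}C_b^s$, where $C_b^s$ is the H\"older space on $\R$. The function $q=e_\kappa*p^2$ is $O(\min(1,e^{-\kappa\tau}))$ and satisfies $q'=p^2-\kappa q$. So $p^2$ and $q$ belong to each of these spaces that contains $p$. Both $k_\delta$ and $e^{\kappa\tau}k_\delta$ have $L^1$ modulus of continuity $O(|h|^{\alpha/2})$, so convolution with $k_\delta$ gains a fixed amount of regularity. By iteration $p^{(j)}=O(e^{-\kappa\tau})$ for all $j$. This gives the bounds on $V^{(j)}$.

Finally, let $W=yG$. The definition of $P$ gives
\[
(y\partial_y+2-\mu)P=G^2+\tfrac12y\partial_y(G^2).
\]
Since $2-\mu=1+\alpha-\nu$, this says that $(y\partial_y+\alpha-\nu)(yP)=\frac12\partial_y(W^2)$. By \eqref{riesz} and homogeneity,
\[
(y\partial_y-\nu)W=D_y^{-\alpha}(y\partial_y+\alpha-\nu)(yP)=\tfrac12N_0(W^2).
\]
This is \eqref{profile} for $V=-W$.
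\end{proof}

\subsection{Proof of Proposition \ref{exist}}

\case{$\alpha$ close to $0$}
Put $a=\alpha/2$ and $\gamma=1-a-\mu/2$, so that $\nu=1-2\gamma$. We look for $G$ as a multiple of $g(y^2)$, where $g(z)=\E e^{-zY}$ is the Laplace transform of a positive random variable $Y$.

The formula $\mathcal I=\Gamma(a)^{-1}\int_0^\infty r^{a-1}e^{r\Delta}\dd r$, with the substitution $t=(1+4br)^{-1}$, gives
\[
\mathcal Ie^{-by^2}=\frac{(4b)^{-a}}{\Gamma(a)}\int_0^1t^{\frac12-a}(1-t)^{a-1}e^{-bty^2}\dd t .
\]
Let $\Sigma$ be the sum of two independent copies of $Y$. It follows that for $G=g(y^2)$ the function $\mathcal IP$ is a positive constant times $\E[\Sigma^{-a}e^{-\Sigma BUy^2}]$. Here $\Sigma,B,U$ are independent, $B$ has the law Beta$(\frac32-a,a)$, and the law of $U$ is proportional to the unit mass at $1$ plus $\frac\mu2t^{\gamma-1}\dd t$ on $(0,1)$. For $j>-\gamma$,
\[
\E U^j=\frac{\gamma(j+1-a)}{(1-a)(j+\gamma)},\qquad \E B^j\to1\ \text{ as }a\to0 .
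\]
When $a=0$ and $\gamma=1/3$, the first expression equals $(j+1)/(3j+1)$.

Let $\widetilde\Sigma$ have the law of $\Sigma$ weighted by $\Sigma^{-a}/\E\Sigma^{-a}$. It is enough to find $Y$ and $\gamma$ such that $Y$ and the independent product $\widetilde\Sigma BU$ have the same law.

Fix $k=1/100$, and let $\mathcal C$ be the set of laws on $[0,\infty)$ with
\[
\E Y=1,\qquad \E Y^2\le7,\qquad g(z)\le z^{-k}\ \text{ for all }z>0 .
\]
This set is convex and weakly compact, and it contains $Y=1$. The two moment conditions alone imply
\begin{equation}\label{1314}
g(z)\le g(\tfrac17)\le1-\tfrac17+\tfrac7{98}=\tfrac{13}{14}\qquad\text{for }z\ge1 .
\end{equation}

On $\mathcal C$ we have $\E\Sigma=2$ and $\E\Sigma^2\le16$. Also $\E\Sigma^{-k}=\Gamma(k)^{-1}\int_0^\infty z^{k-1}g^2\dd z$ is bounded. Hence $\E\Sigma^{-a}\to1$ and $\E\widetilde\Sigma\to2$ as $a\to0$. Here and below, the limits are uniform on $\mathcal C$.

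Since $\E U$ is strictly increasing in $\gamma$, for small $a$ there is a unique $\gamma=\frac13+o(1)$ for which $Y^+=\widetilde\Sigma BU$ has mean $1$. By the moment bounds just given, $\gamma$ and the law of $Y^+$ depend continuously on the law of $Y\in\mathcal C$.

We check that $Y^+\in\mathcal C$. The weight $\Sigma^{-a}$ is decreasing, so $\E\widetilde\Sigma^2\le\E\Sigma^2$. Therefore
\[
\E(Y^+)^2\le16\big(\tfrac37+o(1)\big)<7 .
\]
Next, for $z>0$,
\[
\E[\Sigma^{-a}e^{-z\Sigma}]=\frac1{\Gamma(a)}\int_0^\infty r^{a-1}g(z+r)^2\dd r\le\frac{\Gamma(2k-a)}{\Gamma(2k)}z^{a-2k}.
\]
So the Laplace transform of $Y^+$ satisfies $g^+(z)\le C_az^{a-2k}$, where
\[
\lim_{a\to0}C_a=\frac{1-2k}{1-6k}=\frac{49}{47}<\frac{14}{13}.
\]
If $z^{-k}\le13/14$, this gives $g^+(z)\le z^{-k}$ for small $a$. If $z^{-k}>13/14$, the same bound follows from \eqref{1314} when $z\ge1$, and it is trivial when $z<1$.

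By the Schauder-Tychonoff theorem, the map $Y\mapsto Y^+$ has a fixed point in $\mathcal C$. A positive multiple of $g(y^2)$ then solves \eqref{eqG}, with $\mu=\frac43+o(1)<\frac32\delta$. As $\alpha<2k$, the function $y^\alpha G$ tends to $0$ at $0$ and at infinity. Lemma \ref{reduction} gives a profile with $\nu=\frac13+o(1)$.

\case{$\alpha$ close to $1$}
We solve \eqref{eqp} in the space $C_0(\R)$ of continuous functions which tend to $0$ at $\pm\infty$. We take $\mu=\beta\delta$ and $\kappa=(2-\beta)\delta$, with $\beta\in[\frac14,\frac34]$.

The function $\delta c_\alpha$ is smooth at $\delta=0$, where it equals $1/\pi$. By \eqref{kernel},
\[
k_\delta=k_0+\delta\dot k+o(\delta)\ \text{ in }L^1(\R),\qquad k_0(\tau)=\tfrac1\pi\log|\coth\tfrac\tau2| ,
\]
and the odd part of $\dot k$ is $-\frac32\tau k_0$.

For $\delta=0$ the equation is $p=\frac12k_0*p^2$. In terms of the odd function $W(y)=\sgn(y)p(\log|y|)$, it reads $D_yW=W^2/(2y)$. We use the conformal change of variable $y=\tan(\vartheta/2)$, under which $D_y=2(1+y^2)^{-1}D_\vartheta$. It shows that $W_0=2\sin\vartheta=4y/(1+y^2)$ is a solution. Thus
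\[
p_0=2\operatorname{sech}\tau\quad\text{satisfies}\quad p_0=k_0*f_0,\qquad f_0=\tfrac12p_0^2 .
\]

The linearization $\mathcal Lh=h-k_0*(p_0h)$ is a compact perturbation of the identity on $C_0(\R)$. If $\mathcal Lh=0$, then $f(y)=\sgn(y)h(\log|y|)$ solves $D_yf=4(1+y^2)^{-1}f$. It is continuous and odd on the circle, and $D_\vartheta f-2f$ is supported at $\vartheta=\pi$. An odd distribution in $H^{-1}(\T)$ which is supported at this point is zero. Hence $f$ is a multiple of $\sin2\vartheta=yW_0'$, and $\ker\mathcal L=\R p_0'$.

Since $k_0$ is even, the range of $\mathcal L$ is $\{h:\int hf_0'=0\}$. It does not contain $p_0'$, because $\int p_0'f_0'=\int p_0(p_0')^2>0$. So $(h,\Lambda)\mapsto\mathcal Lh-\Lambda p_0'$ is an isomorphism from $\{h:\int hp_0'=0\}\times\R$ onto $C_0(\R)$.

Add $\Lambda p_0'$ to the right side of \eqref{eqp}, and write $p=p_0+h$ with $\int hp_0'=0$. The equation becomes
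\begin{equation}\label{LS}
\mathcal Lh-\Lambda p_0'=r+\mathcal R(h),\qquad r=(k_\delta-k_0)*f_0+\mu\,e_\kappa*k_\delta*f_0 .
\end{equation}
We have $\|\mu e_\kappa*f\|_\infty\le\min(\delta\|f\|_1,\|f\|_\infty)$. We use the first bound for $f_0$ and $p_0h$, and the second for $h^2$. Then $\|r\|_\infty\lesssim\delta$, $\mathcal R(0)=0$, and $\mathcal R$ has Lipschitz constant $O(\delta+\rho)$ on the ball of radius $\rho$.

For small $\delta$, the contraction principle gives a solution of \eqref{LS} with $\|h\|_\infty+|\Lambda|\lesssim\delta$, which is continuous in $\beta$. Pair \eqref{LS} with the odd function $f_0'$. By dominated convergence, uniformly in $\beta$,
\[
-\frac\Lambda\delta\int p_0'f_0'=-\frac32\int\big((\tau k_0)*f_0\big)f_0'+\beta\int\Big(\int_{-\infty}^\tau p_0\Big)f_0'+o(1).
\]
The last integral is $-\int p_0f_0=-\frac12\int p_0^3$. For the other one we use $(\tau k_0)*f_0=\tau p_0-k_0*(\tau f_0)$ and $k_0*f_0'=p_0'$:
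\[
\int\big((\tau k_0)*f_0\big)f_0'=\int\tau(p_0f_0'-f_0p_0')=-\frac16\int p_0^3 .
\]
Therefore
\[
-\frac\Lambda\delta\int p_0'f_0'=\Big(\frac14-\frac\beta2\Big)\int p_0^3+o(1).
\]
By the intermediate value theorem, $\Lambda$ vanishes for some $\beta=\frac12+o(1)$. For this value $p$ solves \eqref{eqp}, and Lemma \ref{reduction} gives a profile with $\nu=(\beta-1)\delta$. \qed

\section{Proof of Theorem \ref{A}}\label{secA}

Let $v=1+u$. By uniqueness $v(t)$ is odd, so $v(0,t)=0$. Set $F(t)=\mathcal Hv(0,t)$. The symmetry $v\mapsto-v(x,-t)$ reduces the theorem to the case $F_0\ge0$.

\step{1}\emph{A positive formula for $F'$.}
Applying $\mathcal H$ to \eqref{eqv} gives
\[
F'(t)=-\tfrac12L(v^2)(0,t),\qquad L=D_x(1+D_x^\alpha)^{-1}.
\]
The function $(1+z^\alpha)^{-1}$ is holomorphic and bounded in the right half plane. Poisson's formula yields
\[
\frac{|\xi|}{1+|\xi|^\alpha}=\frac2\pi\int_0^\infty\frac{\xi^2}{\xi^2+r^2}\,m(r)\dd r,\qquad m(r)=\operatorname{Re}\frac1{1+(ir)^\alpha}\ge\frac{\cos(\pi\alpha/2)}{1+r^\alpha}.
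\]
Since $\int_\R re^{-r|x|}(1-\cos\xi x)\dd x=2\xi^2/(\xi^2+r^2)$, this means that
\[
Lf(0)=\int_\R J(x)\big(f(0)-f(x)\big)\dd x,\qquad J(x)=\frac1\pi\int_0^\infty re^{-r|x|}m(r)\dd r .
\]
The formula holds for even $f\in H^\infty(\K)$, periodic functions being regarded as functions on $\R$. Restricting the last integral to $r\le1/|x|$, we get
\begin{equation}\label{Jlow}
J(x)\gtrsim x^{-2}\min(1,|x|^\alpha).
\end{equation}
As $v(0,t)=0$, we conclude that
\begin{equation}\label{Fprime}
F'(t)=\frac12\int_\R J(x)v(x,t)^2\dd x .
\end{equation}
In particular $F$ is nondecreasing and $F'(0)>0$, so $F(t)>0$ for $t>0$.

\step{2}\emph{The Riccati inequality.}
By \eqref{Jlow}, and because $\alpha<1$,
\begin{equation}\label{CS}
\int_{|x|\le R}\frac{\dd x}{x^2J(x)}\lesssim R\qquad\text{for }R\ge1 .
\end{equation}

\case{$\K=\T$}
Here $F=-\frac1{2\pi}\int_{-\pi}^\pi v\cot\frac x2\dd x$. The Cauchy-Schwarz inequality, with \eqref{Fprime} and \eqref{CS}, gives $F^2\le C_\alpha F'$. A positive solution of this inequality cannot exist for all positive times. If $F_0>0$, it cannot exist beyond $C_\alpha/F_0$.

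\case{$\K=\R$}
Here $F=-\frac1\pi\int_\R v(x)x^{-1}\dd x$, and $\|v(t)\|_2^2$ is bounded by the conserved energy $E$. Splitting the integral at $|x|=R\ge1$,
\[
F\le C(RF')^{1/2}+C(E/R)^{1/2}.
\]
Fix $t_0\in(0,T)$, and choose $R$ so large that the last term is at most $F(t_0)/2$. Then $F^2\le4C^2RF'$ for $t\ge t_0$, and again $T<\infty$. \qed

\section{Proof of Theorem \ref{B}}\label{secB}

In view of Proposition \ref{exist}, we fix $\alpha\in(0,1)$ and a profile $V$ with exponent $\nu$. Choose $\theta$ and $\sigma\in(0,1]$ such that
\[
\max(\nu,0)<\theta<\tfrac12\min(\delta,\mu),\qquad \delta-\alpha\sigma>2\theta .
\]
Then $V\in X^\infty$, and Lemma \ref{energy} applies to both operators in \eqref{classes}. The norm $|\cdot|_*$ is taken with $d=\delta$.

\step{1}\emph{Renormalization.}
By \eqref{profile}, the function
\[
S(x,t)=\lambda(t)^\nu V\Big(\frac x{\lambda(t)}\Big),\qquad \lambda(t)=(1-\kappa t)^{1/\kappa},
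\]
solves \eqref{eqv} with $\varepsilon=0$. Define $t_n$ by $\lambda(t_n)=2^{-n}$, and set $\mathcal Df(x)=2^\nu f(x/2)$. Then $\mathcal DS(t_1)=V$. Since $\langle2x\rangle\le2\langle x\rangle$, for $k=1,2$ we have
\begin{equation}\label{dil}
\|\mathcal Df\|_{X^k}\le q\|f\|_{X^k}+C|f|_*,\qquad q=2^{\nu-\theta}<1 .
\end{equation}

Let $v$ solve \eqref{eqv} with a small $\varepsilon>0$ and data in $1+C_c^\infty$. By \eqref{scaling},
\[
v_n(x,t)=2^{n\nu}v(2^{-n}x,t_n+2^{-n\kappa}t),\qquad 0\le t\le t_1,
\]
solves \eqref{eqv} with parameter $\varepsilon_n=2^{-n\alpha}\varepsilon$, as long as it is defined. Moreover $v_{n+1}(0)=\mathcal Dv_n(t_1)$. We set
\[
w_n=v_n(0)-V,\qquad \epsilon_n=\varepsilon_n^\sigma .
\]
Our goal is to choose the data so that $w_n\to0$ in $X^2$.

\step{2}\emph{The linearized map.}
Define a bounded operator on $X^1$ by $Az_0=\mathcal Dz(t_1)$, where $z$ solves \eqref{lin}. By Lemma \ref{energy}(c), for every $\eta>0$,
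\[
\|z(t_1)\|_{X^1}^2\le(1+\eta)\|z_0\|_{X^1}^2+C_\eta\int_0^{t_1}|z(t)|_*^2\dd t .
\]
Let $z_0^m\rightharpoonup0$ in $X^1$, with $\|z_0^m\|_{X^1}=1$. Then $|z^m(t)|_*\to0$ for each $t$, boundedly. With \eqref{dil}, this gives $\limsup\|Az_0^m\|_{X^1}\le q$.

As $X^1$ is a Hilbert space, the essential norm of $A$ is at most $q$. So its spectrum outside the closed disc of radius $q$ consists of isolated eigenvalues of finite multiplicity. Choose $q<q_1<\rho<1$ such that $\rho^2\ge2^{-\alpha\sigma}$ and the circle of radius $\rho$ does not meet the spectrum.

Let $\Pi$ be the real spectral projection corresponding to the exterior of this circle. Its range $\mathcal U$ has finite dimension. There are numbers $\rho_-<\rho<\rho_+$, and norms $|\cdot|$ on $\ker\Pi$ and $\mathcal U$ equivalent to that of $X^1$, such that
\[
|Af|\le\rho_-|f|\ \text{ on }\ker\Pi,\qquad |Af|\ge\rho_+|f|\ \text{ on }\mathcal U .
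\]

\step{3}\emph{One step of the nonlinear flow.}
We claim that if $\|w_n\|_{X^2}+\epsilon_n$ is small enough, then $v_n$ exists on $[0,t_1]$ and
\begin{align}
\sup_{0\le t\le t_1}\|v_n(t)-S(t)\|_{X^2}&\le C(\|w_n\|_{X^2}+\epsilon_n),\label{s1}\\
\|w_{n+1}-Aw_n\|_{X^1}&\le C(\|w_n\|_{X^2}^2+\epsilon_n),\label{s2}\\
\|w_{n+1}\|_{X^2}&\le q_1\|w_n\|_{X^2}+C(\|w_n\|_{X^1}+\epsilon_n).\label{s3}
\end{align}
The constants and the smallness condition do not depend on $n$ or $\varepsilon$.

By Lemma \ref{persist}, $W=v_n-S$ is of class $C^1$ with values in $X^\infty$. It solves
\[
\partial_tW+N_{\varepsilon_n}(SW)+\tfrac12N_{\varepsilon_n}(W^2)=-\tfrac12(N_{\varepsilon_n}-N_0)(S^2).
\]
The right side is $O(\epsilon_n)$ in $X^2$, by \eqref{classes} and Lemma \ref{energy}(a). Parts (b) and (c) of that lemma give, for every $\eta>0$,
\begin{equation}\label{top}
\frac{\mathrm d}{\mathrm dt}\|W\|_{X^2}^2\le\eta\|W\|_{X^2}^2+C\|W\|_{X^2}^3+C_\eta\big(\|W\|_{X^1}^2+\epsilon_n^2\big).
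\end{equation}
A continuity argument proves \eqref{s1} as long as $v_n$ exists. By \eqref{embed}, $\|\partial_xv_n\|_\infty$ then stays bounded, so $v_n$ exists on all of $[0,t_1]$.

Next, Lemma \ref{energy}(b) with $f=S+W/2$ gives $\|W(t)\|_{X^1}\lesssim\|w_n\|_{X^1}+\epsilon_n$. Insert this in \eqref{top} with $\eta$ small, integrate in time, and use \eqref{dil}. This proves \eqref{s3}.

Finally, let $z$ solve \eqref{lin} with data $w_n$. Then
\[
\partial_t(W-z)+N_0\big(S(W-z)\big)=-\tfrac12N_0(W^2)-\tfrac12(N_{\varepsilon_n}-N_0)(v_n^2).
\]
By Lemma \ref{energy}(a), the right side is $O(\|w_n\|_{X^2}^2+\epsilon_n)$ in $X^1$. The energy estimate in $X^1$ proves \eqref{s2}.

The same estimate, applied to the difference of two solutions, shows that $w_{n+1}$ depends continuously on $w_n$ in $X^1$.

\step{4}\emph{A finite dimensional family of data.}
Since $C_c^\infty$ is dense in $X^1$, there is a linear map $\iota:\mathcal U\to C_c^\infty$ with
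\[
\Pi\iota a=a,\qquad |(I-\Pi)\iota a|\le\tfrac12|a| .
\]
Choose $\beta>0$ so small that $\beta\|\iota a\|_{X^2}\le\frac12|a|$, and put
\[
\mathcal N(f)=\max\big(|(I-\Pi)f|,\ \beta\|f\|_{X^2}\big),\qquad r_n=r\rho^n .
\]
We shall take $\varepsilon^\sigma\le r^2$, so that $\epsilon_n\le r_n^2$.

Suppose that $|\Pi w_n|\le r_n$ and $\mathcal N(w_n)\le r_n$. By \eqref{s2} and \eqref{s3},
\[
|(I-\Pi)w_{n+1}|\le\rho_-r_n+C_\beta r_n^2,\qquad \beta\|w_{n+1}\|_{X^2}\le(q_1+C\beta)r_n ,
\]
with $C$ independent of $\beta$. We fix $\beta$ with $q_1+C\beta\le\rho$, and then $r$ small. Under the same assumption we then have
\begin{equation}\label{trap}
\mathcal N(w_{n+1})\le r_{n+1},\qquad |\Pi w_{n+1}-A\Pi w_n|<(\rho_+-\rho)r_n .
\end{equation}

Now let $\varphi\in C_c^\infty(\R)$ be arbitrary. As $h\to0$, we have $\varphi(h\,\cdot)\to\varphi(0)$ in $X^2$. By density, we can choose $\psi\in C_c^\infty$ such that
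\[
f_h=1+\varphi(h\,\cdot)+\psi-V
\]
is as small as we like in $X^2$, for all small $h>0$. For $a\in\mathcal U$ with $|a|\le r$, we solve \eqref{eqv} with $\varepsilon=h^\alpha$ and
\begin{equation}\label{data}
v(0)=1+\varphi(h\,\cdot)+\psi+\iota(a-\Pi f_h)\in1+C_c^\infty .
\end{equation}
Then $\Pi w_0(a)=a$, and $\mathcal N(w_0(a))\le r/2+C\|f_h\|_{X^2}\le r$.

\step{5}\emph{Choice of the parameter.}
We show that for some $a$
\begin{equation}\label{forever}
|\Pi w_n(a)|\le r_n\quad\text{and}\quad\mathcal N(w_n(a))\le r_n\qquad\text{for all }n .
\end{equation}
If $\mathcal U=\{0\}$, this follows from \eqref{trap}. Otherwise, define open subsets of $\mathcal U$ by
\[
\Omega_0=\{|a|<r\},\qquad \Omega_{n+1}=\{a\in\Omega_n:\ |\Pi w_{n+1}(a)|<r_{n+1}\}.
\]
We prove the following by induction:
\begin{itemize}
\item[(i)] $w_n$ is defined and continuous in $X^1$ on $\overline{\Omega_n}$, where it satisfies the two bounds in \eqref{forever};
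\item[(ii)] $|\Pi w_n|=r_n$ on $\partial\Omega_n$;
\item[(iii)] the Brouwer degree $\deg(\Pi w_n,\Omega_n,0)$ is $\pm1$.
\end{itemize}
These hold for $n=0$. Assume them for $n$. By Step 3, $w_{n+1}$ is defined and continuous on $\overline{\Omega_n}$. By \eqref{trap} and (ii), $|\Pi w_{n+1}|>r_{n+1}$ on $\partial\Omega_n$. Hence $\overline{\Omega_{n+1}}\subset\Omega_n$, and (i) and (ii) hold for $n+1$.

Also, on $\partial\Omega_n$ the segment joining $\Pi w_{n+1}$ to $A\Pi w_n$ avoids $0$. Since $A$ is invertible on $\mathcal U$, we get $\deg(\Pi w_{n+1},\Omega_n,0)=\pm1$. All zeros of $\Pi w_{n+1}$ lie in $\Omega_{n+1}$, so (iii) follows by excision.

The sets $\overline{\Omega_n}$ are therefore compact, nonempty and nested. Any point $a$ of their intersection satisfies \eqref{forever}.

\step{6}\emph{Conclusion.}
For this choice of $a$, the solution $v$ exists on $[0,1/\kappa)$. By \eqref{s1} and \eqref{forever},
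\begin{equation}\label{conv}
v(x,t)=\lambda^\nu\big(V+w(t)\big)\Big(\frac x\lambda\Big),\qquad \|w(t)\|_{X^2}\to0\ \text{ as }t\uparrow\frac1\kappa .
\end{equation}
By \eqref{scaling}, $u(x,t)=v(x/h,t/h^\delta)-1$ solves \eqref{ivp} on $[0,T)$, where $T=h^\delta/\kappa$. It has the form stated in the theorem. By \eqref{data}, its datum is
\[
u_0(x)=\varphi(x)+\big(\psi+\iota(a-\Pi f_h)\big)\Big(\frac xh\Big).
\]
The function in parentheses stays in a bounded subset of a fixed finite dimensional subspace of $C_c^\infty$. So $u_0\to\varphi$ in $H^s$ as $h\to0$, for every $s<1/2$. This proves the density.

It remains to prove (a)--(d), which we do for $v$. From \eqref{conv} and \eqref{embed} we get $\|\partial_xv(t)\|_\infty\sim\lambda^{\nu-1}$. This is (a), and it shows that $T$ is the maximal time of existence.

By \eqref{conv} and Lemma \ref{energy}(a), applied to $N_{\lambda^\alpha\varepsilon}$,
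\begin{equation}\label{vt}
|\partial_tv(x,t)|\lesssim\lambda^{2\nu-\delta}\langle x/\lambda\rangle^{2\theta-\delta}.
\end{equation}
Since $\mathrm dt=-\lambda^{\kappa-1}\mathrm d\lambda$, it follows that
\[
\|v(t)-v(0)\|_\infty\lesssim\int_{\lambda(t)}^1\lambda^{\nu-1}\dd\lambda .
\]
If $\nu>0$, then $v$ is bounded. If $\nu<0$, then $\|v(t)\|_\infty\lesssim\lambda^\nu$, and \eqref{conv} gives the reverse inequality. Together with Proposition \ref{exist}, this proves (b) and (c).

For $x\ne0$, the right side of \eqref{vt} is integrable up to $t=1/\kappa$, because $\mu>2\theta$. So $v(x,t)$ has a limit $v^*(x)$, and
\[
|v^*(x)-v(x,t)|\lesssim|x|^{2\theta-\delta}\lambda(t)^{\mu-2\theta}.
\]
Fix $y>1$, and choose $t$ with $\lambda(t)=|x|/y$. By \eqref{conv},
\[
\limsup_{x\to0}\Big|\sgn(x)|x|^{-\nu}v^*(x)-y^{-\nu}V(y)\Big|\lesssim y^{2\theta-\mu}.
\]
Letting $y\to\infty$, we find that $\sgn(x)|x|^{-\nu}v^*(x)$ has a limit as $x\to0$. This limit equals $\lim_{y\to\infty}y^{-\nu}V(y)$, which is negative by Definition \ref{defprofile}. This proves (d). \qed

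\begin{thebibliography}{99}

\bibitem{CCG} A. Castro, D. C\'ordoba and F. Gancedo, \emph{Singularity formations for a surface wave model}, Nonlinearity \textbf{23} (2010).

\bibitem{CRS} C. Collot, P. Rapha\"el and J. Szeftel, \emph{On the stability of type I blow up for the energy super critical heat equation}, Mem. Amer. Math. Soc. \textbf{260} (2019); arXiv:1605.07337.

\bibitem{CLM} P. Constantin, P. D. Lax and A. Majda, \emph{A simple one-dimensional model for the three-dimensional vorticity equation}, Comm. Pure Appl. Math. \textbf{38} (1985).

\bibitem{CCF} A. C\'ordoba, D. C\'ordoba and M. A. Fontelos, \emph{Formation of singularities for a transport equation with nonlocal velocity}, Ann. of Math. \textbf{162} (2005).

\bibitem{DDL} H. Dong, D. Du and D. Li, \emph{Finite time singularities and global well-posedness for fractal Burgers equations}, Indiana Univ. Math. J. \textbf{58} (2009).

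\bibitem{DL} R. Durrett and T. M. Liggett, \emph{Fixed points of the smoothing transformation}, Z. Wahrsch. Verw. Gebiete \textbf{64} (1983).

\bibitem{EHS} G. A. El, M. A. Hoefer and M. Shearer, \emph{Expansion shock waves in regularized shallow-water theory}, Proc. R. Soc. A \textbf{472} (2016).

\bibitem{EJ} T. M. Elgindi and I.-J. Jeong, \emph{On the effects of advection and vortex stretching}, Arch. Ration. Mech. Anal. \textbf{235} (2020).

\bibitem{HQWW} D. Huang, X. Qin, X. Wang and D. Wei, \emph{Self-similar finite-time blowups with smooth profiles of the generalized Constantin-Lax-Majda model}, Arch. Ration. Mech. Anal. \textbf{248} (2024).

\bibitem{ILP} P. Isaza, F. Linares and G. Ponce, \emph{On the propagation of regularity and decay of solutions to the $k$-generalized Korteweg-de Vries equation}, Comm. Partial Differential Equations \textbf{40} (2015).

\bibitem{KS} C. Klein and J.-C. Saut, \emph{A numerical approach to blow-up issues for dispersive perturbations of Burgers' equation}, Physica D \textbf{295--296} (2015); arXiv:1401.1390.

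\bibitem{K} H. Koch, \emph{Self-similar solutions to super-critical gKdV}, Nonlinearity \textbf{28} (2015); arXiv:1404.4591.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, \emph{Dispersive perturbations of Burgers and hyperbolic equations I: local theory}, SIAM J. Math. Anal. \textbf{46} (2014); arXiv:1302.7146.

\bibitem{M} A. J. Mendez, \emph{On the propagation of regularity for solutions of the fractional Korteweg-de Vries equation}, arXiv preprint (2019).

\bibitem{MPV} L. Molinet, D. Pilod and S. Vento, \emph{Low regularity well-posedness of nonlocal dispersive perturbations of Burgers' equation}, arXiv:2506.17801.

\bibitem{OP} S.-J. Oh and F. Pasqualotto, \emph{Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}, arXiv:2107.07172.

\end{thebibliography}

\end{document}
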